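\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[mathscr]{eucal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\strange}{\mathrel{\text{``$=$''}}}
\newcommand{\Nmax}{N_{f,\nu}^{(\max)}}

\begin{document}

\title[A short proof for expansions of Habiro elements]{A short proof of the asymptotics and sign patterns for expansions of Habiro elements}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a Habiro element $F_f$ with a strange identity, Goswami, Jha, Kim and Osburn found the growth of the coefficients of $F_f(1-q)$ and a finite test for their sign. We write each coefficient as one real integral and read off both results from it. We recover their asymptotic formula in full, and their sign test as stated when a certain index $k_\nu$ equals $1$, as it does in all their examples. For $k_\nu>1$ we give a counterexample to the stated test and prove it with a corrected length.
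\end{abstract}

\maketitle

\section{Introduction}

Kontsevich's series
\[
F(q):=\sum_{n=0}^\infty (q)_n,\qquad (q)_n:=(1-q)(1-q^2)\cdots(1-q^n),
\]
is a basic element of the Habiro ring $\mathcal H:=\varprojlim_n\mathbb Z[q]/\langle (q)_n\rangle$ \cite{habiro}. The coefficients of $F(1-q)=1+q+2q^2+5q^3+\cdots$ are the Fishburn numbers $\xi(n)$. Zagier \cite[Theorem 4]{z1} obtained an asymptotic expansion for them which begins
\[
\xi(n)\sim \frac{12\sqrt3}{\pi^{5/2}}\,e^{\pi^2/12}\Bigl(\frac6{\pi^2}\Bigr)^n n!\sqrt n .
\]
He deduced it from his strange identity
\begin{equation}\label{strid}
F(q)\strange-\frac12\sum_{n=1}^\infty n\Bigl(\frac{12}n\Bigr)q^{\frac{n^2-1}{24}}.
\end{equation}
The quotation marks signify that, for $q=\omega e^{-t}$ with $\omega$ any root of unity, the formal power series in $t$ on the left is the asymptotic expansion of the function on the right as $t\to0^+$. Goswami, Jha, Kim and Osburn \cite{gjko} carried Zagier's formula over to general strange identities and added a criterion for the coefficients to have constant sign. This note gives a simpler proof of their theorem. We keep their notation.

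Fix $\nu\in\{0,1\}$, integers $a\ge0$ and $b>0$, and a function $f:\mathbb Z\to\mathbb C$ of period $M\ge2$. The hypothesis is that some $F_f(q)=\sum_{n\ge0}A_{n,f}(q)(q)_n\in\mathcal H$, with $A_{n,f}(q)\in\mathbb Z[q]$, satisfies
\begin{equation}\label{strange}
F_f(q)\strange\sum_{n=0}^\infty n^\nu f(n)q^{\frac{n^2-a}b}.
\end{equation}
Let $\xi_f(n)$ be the coefficient of $q^n$ in $F_f(1-q)$. Put
\[
G(k)=G_f^{(\nu)}(k):=\frac2{\sqrt M}\sum_{m=1}^M f(m)\cdot
\begin{cases}\sin(2\pi mk/M)&\text{if $\nu=0$,}\\ \cos(2\pi mk/M)&\text{if $\nu=1$.}\end{cases}
\]
As in \cite{gjko}, $G$ is assumed not to vanish identically, and $k_\nu$ is the least $k\ge1$ with $G(k)\ne0$. The constant
\[
M_{f,\nu}:=\frac{2\,\#\{1\le m\le M:f(m)\ne0\}}{|G(k_\nu)|\sqrt M}\,\max_m|f(m)|
\]
is the trivial upper bound for $|G(k)/G(k_\nu)|$. Denote by $\Nmax$ the least $n\ge0$ for which
\[
M_{f,\nu}\bigl(\zeta(2n+\nu+1)-1\bigr)<1,
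\]
where $\zeta(1)=\infty$, and by $B_s(x)$ the Bernoulli polynomials.

\begin{theorem}\label{main}
If \eqref{strange} holds, then
\begin{equation}\label{asy}
\xi_f(n)\sim(-1)^\nu\Bigl(\frac M{2\pi k_\nu}\Bigr)^{2n+\nu+1}\frac{G(k_\nu)\,2^{2n+\nu}\,n!\,n^{\nu-\frac12}}{b^n\sqrt{\pi M}}\,e^{\frac{bk_\nu^2\pi^2}{2M^2}}\qquad(n\to\infty).
\end{equation}
In addition, there is an integer
\begin{equation}\label{Nbound}
0\le N_{f,\nu}\le k_\nu\Nmax+k_\nu-1
\end{equation}
with the following property. If the numbers
\begin{equation}\label{test}
(-1)^{n+1}\sum_{m=1}^Mf(m)B_{2n+\nu+1}\Bigl(\frac mM\Bigr),\qquad 0\le n<N_{f,\nu},
\end{equation}
have the sign of $(-1)^\nu G(k_\nu)$, then so does $\xi_f(\ell)$ for every $\ell\ge0$.
\end{theorem}

This is \cite[Theorem 1.1]{gjko} with one change. The bound asserted there is $N_{f,\nu}\le\Nmax$, which is the same as \eqref{Nbound} when $k_\nu=1$. For $k_\nu>1$ that bound is false in general, as Proposition \ref{counter} shows.

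The proof in \cite{gjko} is modelled on Zagier's. A Mellin transform and the functional equation of an $L$-function give asymptotics for the coefficients of $e^{-at/b}F_f(e^{-t})$. These are transferred to $F_f(e^{-t})$ through a binomial convolution, and then to $F_f(1-q)$ through a second convolution and an asymptotic expansion of the Stirling numbers of the first kind. Hwang and Jin \cite[Section 4.1]{hj} replace the Stirling numbers in Zagier's method by a change of variables, and Borinsky \cite{borinsky} proves general product and chain rules for factorially divergent series. These too are ways of transferring asymptotics from one divergent series to another.

We need no such transfer, because the substitution can be made exactly before anything is estimated. The result is
\begin{equation}\label{int}
\xi_f(n)=\frac1{b^n\,n!}\int_0^\infty x^\nu w(x)\prod_{j=0}^{n-1}(x^2+a+bj)\,dx,
\end{equation}
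where
\begin{equation}\label{w}
w(x):=\frac{(-1)^\nu}{\sqrt M}\sum_{k=k_\nu}^\infty G(k)e^{-2\pi kx/M}.
\end{equation}
One use of Laplace's method now gives \eqref{asy}, and the sign test comes from the fact that the product has non-negative coefficients. There are no contour integrals, $L$-functions, Stirling numbers or convolution estimates.

The ingredients of \eqref{int} are known. The expansion of a partial theta series in Bernoulli polynomials is in \cite{lz,akl}, and the series in \eqref{moments} below is in \cite{gjko}; we rederive both. Applying a linear functional to the binomial series is a standard umbral device. Chicharro Gordo \cite[Lemma 5.1]{cg} recently used it in this setting to prove positivity for torus knots; see also \cite{gkr} for congruences. Our contribution is to write the functional as an integral and to take the asymptotics from it without expanding the product.

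Section 2 contains the proof. Section 3 treats the torus knot examples of \cite{gjko} and the counterexample, and Section 4 applies the same argument to two other substitutions.

\section{Proof of Theorem \ref{main}}

Besides Stirling's formula, we use three textbook facts. The first is the Euler--Maclaurin formula (see, e.g., \cite{bjm}): for a Schwartz function $\psi$ and $0<\alpha\le1$,
\begin{equation}\label{EM}
\sum_{r=0}^\infty\psi\bigl((r+\alpha)\varepsilon\bigr)\sim\frac1\varepsilon\int_0^\infty\psi(x)\,dx-\sum_{s=1}^\infty\frac{B_s(\alpha)}{s!}\psi^{(s-1)}(0)\,\varepsilon^{s-1}
\end{equation}
as $\varepsilon\to0^+$. The second is the Fourier series \cite[Chapter 12]{apostol}
\begin{equation}\label{fourier}
B_s(\alpha)=-2\,s!\sum_{k=1}^\infty\frac{\cos(2\pi k\alpha-\pi s/2)}{(2\pi k)^s},
\end{equation}
valid for $s\ge1$ and $0<\alpha\le1$ except when $s=\alpha=1$. The third is Laplace's method \cite[Chapter 4]{db} at the maximum $y=1$ of $ye^{-y}$: for bounded continuous $H$,
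\begin{equation}\label{laplace}
\int_{1/3}^\infty(ye^{-y})^{2n}y^\nu H(y)\,dy=\bigl(H(1)+o(1)\bigr)e^{-2n}\sqrt{\pi/n}\qquad(n\to\infty).
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Put $c:=M/(\pi k_\nu)$ and $\gamma:=(-1)^\nu G(k_\nu)/\sqrt M$.

\medskip\noindent\emph{The integral.} In \eqref{EM} take $\psi(x)=x^\nu e^{-x^2}$, $\alpha=m/M$ and $\varepsilon=M\sqrt{t/b}$. Multiplying by $f(m)$ and summing over $1\le m\le M$ gives, for any periodic $f$,
\[
\sum_{n=1}^\infty n^\nu f(n)e^{-n^2t/b}\sim\frac{\Gamma(\frac{\nu+1}2)}{2M}\Bigl(\frac bt\Bigr)^{\frac{\nu+1}2}\sum_{m=1}^Mf(m)+\sum_{n=0}^\infty\frac{C_n}{n!}\Bigl(\frac tb\Bigr)^n,
\]
where, writing $s=2n+\nu+1$ from now on,
\begin{equation}\label{Cn}
C_n:=(-1)^{n+1}\frac{M^{s-1}}{s}\sum_{m=1}^Mf(m)B_s\Bigl(\frac mM\Bigr).
\end{equation}
So a series of this form stays bounded as $t\to0^+$ only if its periodic coefficient has mean zero. By \eqref{strange} at $\omega=1$, this applies to $f$. By \eqref{strange} at $\omega=e^{2\pi ib/K^2}$ with $K=2bM$, it also applies to $f(n)e^{2\pi in^2/K^2}$. Setting $n=u+Kv$, we get
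\[
0=\sum_{u=0}^{K-1}f(u)e^{2\pi iu^2/K^2}\sum_{v=0}^{K-1}e^{4\pi iuv/K}=K(1+i)f(0),
\]
since only $u=0$ and $u=K/2$ contribute. Hence $f(0)=0$, and \eqref{strange} at $\omega=1$ says that
\begin{equation}\label{formal}
F_f(e^{-t})=e^{at/b}\sum_{n=0}^\infty\frac{C_n}{n!}\Bigl(\frac tb\Bigr)^n.
\end{equation}

The sum of $G$ over a period is $2\nu\sqrt Mf(0)=0$. By partial summation, the partial sums of \eqref{w} are therefore $O(e^{-2x/c})$, uniformly for $x>0$, and we may integrate \eqref{w} term by term. Inserting \eqref{fourier} into \eqref{Cn}, where the term $m=M$ vanishes, we obtain
\begin{equation}\label{moments}
C_n=\frac{(-1)^\nu(s-1)!}{\sqrt M}\sum_{k=k_\nu}^\infty G(k)\Bigl(\frac M{2\pi k}\Bigr)^s=\int_0^\infty x^{2n+\nu}w(x)\,dx.
\end{equation}
Thus \eqref{formal} is obtained from the formal series $e^{t(x^2+a)/b}\in\mathbb Q[x][[t]]$ by integrating each coefficient against $x^\nu w(x)$. By linearity, this operation commutes with the formal substitution $t=-\log(1-q)$. So $F_f(1-q)$ is obtained in the same way from $(1-q)^{-(x^2+a)/b}$, and the binomial theorem gives \eqref{int}.

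\medskip\noindent\emph{Asymptotics.} The function $W(x):=e^{2x/c}w(x)$ is bounded and tends to $\gamma$ as $x\to\infty$. With $x=cny$, formula \eqref{int} becomes
\[
\xi_f(n)=\frac{(cn)^s}{b^n\,n!}\int_0^\infty(ye^{-y})^{2n}y^\nu H_n(y)\,dy,
\]
where
\begin{equation}\label{Hn}
H_n(y):=W(cny)\prod_{j=0}^{n-1}\Bigl(1+\frac{a+bj}{c^2n^2y^2}\Bigr).
\end{equation}
For $y\le\frac13$, we have $y^{2n}|H_n(y)|\ll(\frac19+O(\frac1n))^n\ll9^{-n}$. As $9>e^2$, this range is negligible compared with $e^{-2n}/\sqrt n$. For $y\ge\frac13$, each factor of the product is $1+O(1/n)$, so the logarithm of the product is $b/(2c^2y^2)+O(1/n)$, uniformly in $y$. Hence $H_n(y)\to\gamma e^{b/(2c^2y^2)}$ uniformly on this range. By \eqref{laplace} and $n!^2\sim2\pi n^{2n+1}e^{-2n}$,
\[
\xi_f(n)\sim\frac{(cn)^s}{b^n\,n!}\,\gamma e^{b/(2c^2)}e^{-2n}\sqrt{\frac\pi n}\sim\frac{\gamma\,c^{2n+\nu+1}\,n!\,n^{\nu-\frac12}}{2\sqrt\pi\,b^n}\,e^{b/(2c^2)},
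\]
which is \eqref{asy}.

\medskip\noindent\emph{Signs.} The $\xi_f(n)$ are integers, so $\gamma$ and the $C_n$ are real by \eqref{asy} and \eqref{formal}. By \eqref{moments}, $C_n$ has the sign of $\gamma$ as soon as
\[
R_n:=\sum_{j=1}^\infty\Bigl|\frac{G(k_\nu+j)}{G(k_\nu)}\Bigr|\Bigl(1+\frac j{k_\nu}\Bigr)^{-s}<1.
\]
If $n\ge k_\nu\Nmax+k_\nu-1$, then $s/k_\nu\ge2\Nmax+\nu+1$, and the inequality $(1+j/k_\nu)^{k_\nu}\ge1+j$ gives
\[
R_n\le M_{f,\nu}\bigl(\zeta(s/k_\nu)-1\bigr)<1.
\]
Let $N_{f,\nu}$ be the least $n\ge0$ with $R_n<1$. It satisfies \eqref{Nbound}, and since $R_n$ is non-increasing, $C_n$ has the sign of $\gamma$ for all $n\ge N_{f,\nu}$. By \eqref{Cn}, the hypothesis on \eqref{test} says the same for $n<N_{f,\nu}$. Finally, \eqref{int} and \eqref{moments} show that $b^\ell\ell!\,\xi_f(\ell)$ is $C_\ell$ plus a non-negative linear combination of $C_0,\dots,C_{\ell-1}$. It therefore has the sign of $\gamma$.
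\end{proof}

\begin{remark}
A root of unity other than $1$ was needed only to show that $f(0)=0$. When this is given, the proof works for any $F_f\in\mathbb R[[1-q]]$ satisfying \eqref{strange} at $\omega=1$. This covers the series $\mathscr G_k$ of \cite[Section 3.3]{gjko}, which lie outside $\mathcal H$.
\end{remark}

\section{Examples}

\subsection{Kontsevich--Zagier series for torus knots}
If $w$ is positive, then \eqref{int} makes the test \eqref{test} unnecessary.

\begin{corollary}\label{pos}
Let $0<r_1<r_2<M/2$ be integers. Let $f$ equal $-\frac12$ on the classes $\pm r_1$ modulo $M$, $\frac12$ on the classes $\pm r_2$, and $0$ elsewhere. If \eqref{strange} holds with $\nu=1$, then $\xi_f(n)>0$ for all $n\ge0$.
\end{corollary}

\begin{proof}
Put $u=2\pi x/M$ and $\phi_i=2\pi r_i/M$, so that $\cos\phi_1>\cos\phi_2$. Summing the geometric series in \eqref{w} gives
\[
w(x)=\frac{\sinh u}M\Bigl(\frac1{\cosh u-\cos\phi_1}-\frac1{\cosh u-\cos\phi_2}\Bigr)>0.\qedhere
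\]
\end{proof}

For $F$ itself, $(M,r_1,r_2)=(12,1,5)$, and \eqref{int} reads
\[
\xi(n)=\frac1{2\sqrt3\cdot24^n\,n!}\int_0^\infty\frac{x\sinh(\pi x/3)}{\cosh(\pi x/2)}\prod_{j=0}^{n-1}(x^2+1+24j)\,dx.
\]
The series $\mathscr F_t$ ($t\ge2$) and $X_m^{(\ell)}$ ($0\le\ell<m$) of \cite[Section 3]{gjko} are attached to the torus knots $T(3,2^t)$ and $T(2,2m+1)$. By \cite{Be} and \cite{hikami}, they satisfy the hypothesis of Corollary \ref{pos} with $(M,r_1,r_2)$ equal to
\[
(3\cdot2^{t+1},\,2^{t+1}-3,\,2^{t+1}+3)\quad\text{and}\quad(8m+4,\,2m-2\ell-1,\,2m+2\ell+3),
\]
respectively. So $\mathscr F_t(1-q)$ and $X_m^{(\ell)}(1-q)$ have positive coefficients, as predicted in \cite[Conjecture 4.1]{gjko}. For $\mathscr F_t$ and $X_m^{(0)}$, this is already contained in \cite[Theorem 2.4]{cg}.

\subsection{An example with $k_\nu>1$}
When the leading term is factored out of the series in \eqref{moments}, the later terms carry the weight $(k_\nu/k)^s$. In \cite[(2.18)]{gjko} this weight appears as $k^{-s}$. The next result shows that the difference affects the statement of the theorem.

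\begin{proposition}\label{counter}
The sign assertion of Theorem \ref{main} becomes false if \eqref{Nbound} is replaced by $0\le N_{f,\nu}\le\Nmax$.
\end{proposition}

\begin{proof}
Let $f_d(n)=-\frac1{2d}\bigl(\frac{12}{n/d}\bigr)$ if $d\mid n$, and $f_d(n)=0$ otherwise. For $d$ prime to $6$, replacing $q$ by $q^{d^2}$ in \eqref{strid} gives
\[
q^{\frac{d^2-1}{24}}F(q^{d^2})\strange\sum_{n=0}^\infty nf_d(n)q^{\frac{n^2-1}{24}}.
\]
The left side has the form required in \eqref{strange}, because $1-q^j$ divides $1-q^{d^2j}$. So \eqref{strange} holds for
\[
F_f(q)=3q^7F(q^{169})-3q^{12}F(q^{289})+q^{15}F(q^{361}),\qquad f=3f_{13}-3f_{17}+f_{19},
\]
with $\nu=1$, $a=1$, $b=24$ and $M=12\cdot13\cdot17\cdot19$.

Since $f_d$ has period $12d$, it contributes to $G(k)$ only when $M/(12d)$ divides $k$. The three values of $M/(12d)$ are $323$, $247$ and $221$. Thus $G(k)=0$ for $1\le k<221$, while
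\[
-\sqrt M\,G(221)=\frac{221}{19}\sum_{r=1}^{12}\Bigl(\frac{12}r\Bigr)\cos\frac{\pi r}6=\frac{442\sqrt3}{19}>40.
\]
Hence $k_1=221$ and $-G(k_1)>0$. The function $f$ is non-zero on at most $4(323+247+221)=3164$ classes, and $|f|\le\frac12(\frac3{13}+\frac3{17}+\frac1{19})<\frac14$. So $M_{f,1}<40$. As $\zeta(6)-1<\frac1{40}$, we get $N_{f,1}^{(\max)}\le2$.

From $F(1-q)=1+q+2q^2+\cdots$ we compute
\begin{align*}
F_f(1-q)&=3(1+162q+41764q^2)-3(1+277q+122024q^2)\\
&\qquad+(1+346q+190352q^2)+O(q^3)\\
&=1+q-50428q^2+O(q^3).
\end{align*}
By \eqref{int} and \eqref{moments}, $C_0=\xi_f(0)=1$ and $C_1=24\xi_f(1)-C_0=23$. So the numbers \eqref{test} are positive for every choice of $N_{f,1}\le2$, and yet $\xi_f(2)<0$.
\end{proof}

\section{Other expansions}

Let $g_f(n)$ and $h_f(n)$ be the coefficients of $q^n$ in $F_f(\frac1{1+q})$ and $F_f(\frac{1-q}{1+q})$. Their asymptotics \cite[(4.1), (4.2)]{gjko} can be written as
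\[
g_f(n)\sim e^{-b/c^2}\xi_f(n),\qquad h_f(n)\sim2^ne^{-b/(2c^2)}\xi_f(n),
\]
with $c=M/(\pi k_\nu)$ as before. Both follow from the argument of Section 2. Write $X=(x^2+a)/b$.

For $g_f(n)$, the series $(1-q)^{-X}$ is replaced by $(1+q)^X$. This changes $bj$ to $-bj$ in \eqref{int} and \eqref{Hn}, so the product in \eqref{Hn} tends to $e^{-b/(2c^2y^2)}$.

For $h_f(n)$, the series is $(1+q)^X(1-q)^{-X}$, in which the coefficient of $q^n$ is
\[
\frac1{n!}\sum_{r=0}^n\binom nr\prod_{j=0}^{r-1}(X-j)\prod_{j=0}^{n-r-1}(X+j).
\]
Uniformly for $y\ge\frac13$, the product in \eqref{Hn} is therefore replaced by
\[
\sum_{r=0}^n\binom nr\exp\Bigl(\frac{b(n-2r)}{2c^2y^2n}+O\Bigl(\frac1n\Bigr)\Bigr)\sim\Bigl(2\cosh\frac b{2c^2y^2n}\Bigr)^n\sim2^n.
\]
In both cases the range $y\le\frac13$ is negligible for the same reason as before.

\end{document}
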